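\documentclass[prd,aps,floats,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stm}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Classification of the Nonlinear Realizations of Conform-Affine Symmetry
for Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theories of gravity that arise from a nonlinear realization (NLR) of
conform-affine (CA) symmetry are classified. A CA algebra is taken to be any Lie
algebra generated by the affine and conformal algebras with their Weyl
subalgebras identified. No action on spacetime is presupposed. Every such algebra
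is shown to be infinite dimensional. If it has finitely many generators of each
scaling dimension, its flat nonlinear connections, subject to the inverse Higgs
constraints, describe a metric and a tower of differential forms with Bianchi
identities of Green--Schwarz type. The tower contains no one-form potential and at
most one two-form potential. In four dimensions the complete list is obtained: a
metric, any finite number of three-form potentials, and either no two-form or a
single one whose field strength obeys $dH=\tr R\wedge R$. Each case is realized by
an explicit algebra. The only propagating field that CA symmetry can add to the
metric is therefore the axion of dynamical Chern--Simons gravity.\\

Key Words: nonlinear realization, conform-affine Lie algebra, gravity, Spencer
cohomology, Green--Schwarz mechanism.
\end{abstract}

\maketitle

\section{Introduction}

A massless boson can owe its existence to a symmetry in two ways. It may be the
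gauge field of a local symmetry, or the Goldstone field of a broken one. Both
descriptions have been applied to gravity. The first goes back to R. Utiyama
(1956) \cite{Utiyama} and T.W.B. Kibble (1961) \cite{Kibble}, and leads to the
metric-affine theories of Hehl \textit{et al.} \cite{MAG}. The second rests on the
nonlinear realizations of Coleman, Wess and Zumino (1969) \cite{CWZ}, which were
applied to spacetime symmetries by Isham, Salam and Strathdee \cite{ISS}.

In 1973, V.I. Ogievetsky \cite{Og} proved that the affine and conformal vector
fields generate the algebra $W$ of all polynomial vector fields. In 1974, Borisov
and Ogievetsky \cite{BO} showed that the simultaneous NLR of the two groups is
general relativity; see \cite{LO} for a recent account. Redundant Goldstone fields
are removed in such constructions by the inverse Higgs constraints of Ivanov and
Ogievetsky \cite{IO}. Gravity was later derived directly from the infinite algebra
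by Pashnev \cite{Pashnev}, Kirsch \cite{Kirsch}, and Riccioni and West \cite{RW}.
The form fields of supergravity were obtained in \cite{West,RW} by adjoining
further generators, and it was argued in \cite{RW} that Goldstone fields of mixed
symmetry are then gauged away. The affine group alone was studied by Tomboulis
\cite{Tomboulis} and, most recently, by Viacava and Zanusso \cite{VZ}.

Where these works use the conformal algebra, its commutators with the shears are
read off from a prescribed realization. In 2007, Ali and Capozziello \cite{AC}
proposed instead to treat the two symmetries as one abstract conform-affine
algebra, and to realize it nonlinearly over the Lorentz group by the method of
Tresguerres \cite{Tresguerres}. They obtained a coframe together with shear,
dilation and special conformal fields, and wrote down structure equations, Bianchi
identities and an action. Their algebra has $24$ generators. For vector fields
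such a finite closure is excluded by Ogievetsky's theorem (see also
\cite{Anderson}), and we shall see that it is excluded abstractly as well. The
question behind their work remains. There are infinitely many Lie algebras
generated by the affine and conformal algebras, and $W$ is only the smallest.
Which theories of gravity do they produce?

In the present paper we answer this question in four dimensions, for all such
algebras with finitely many generators of each scaling dimension. The fields are a
metric, any finite number of three-form potentials, and at most one two-form. When
the two-form is present it necessarily has the Green--Schwarz coupling \cite{GS}
to the curvature. Every one of these possibilities occurs. The form fields are not
put in by hand, since their generators are repeated commutators of affine and
conformal generators. In every dimension $n\geq4$ we prove a corresponding
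structure theorem. The case $\fg=W$ is the result of \cite{BO}.

We proceed in the following order. In Section II the structure of a general CA
algebra is determined, and an example different from $W$ is constructed. In
Section III the nonlinear connection is introduced and the structure theorem is
stated. It is proved in Sections IV and V, which treat the Cartan structure
equations and the Bianchi identities. In Section VI the four-dimensional
classification is completed. The action is discussed in Section VII, and Section
VIII concludes. Two algebraic proofs are placed in the Appendix.

\subsection{Vector Fields, Tensor Modules and the Spencer Complex}

We first fix notation and recall the results that will be used. All algebras are
real, $n\geq4$, and $o_{ab}=\mathrm{diag}(-1,1,\dots,1)$. The polynomial vector
fields on $\mathbb{R}^n$ form the Lie algebra $W=\bigoplus_{k\geq-1}W_k$, where
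$W_k$ has coefficients homogeneous of degree $k+1$. In any module, the eigenvalue
of the dilation $D=x^a\partial_a$ is called the \emph{level}. Thus $W_k$ has level
$k$. We write $\ft=W_{-1}$ for the translations $P_a=\partial_a$, $\gl=W_0$ for
the linear fields, and $\fh\subset\gl$ for the Lorentz algebra. The affine algebra
is $\fa=\ft\oplus\gl$. The conformal algebra $\fc$ is spanned by the Weyl algebra
$\ft\oplus\fh\oplus\mathbb{R}D$ and the fields
\begin{equation}
K_b=2(b\cdot x)\,x^a\partial_a-(x\cdot x)\,b^a\partial_a .
\end{equation}
We abbreviate $\Lambda^m\ft^*$ to $\Lambda^m$. Finite-dimensional $\gl$-modules
that are sums of their levels are completely reducible, and the irreducible ones
remain irreducible over $\mathbb{C}$.

For such a module $U$, let $T(U)=\mathbb{R}[x]\otimes U$ be the $W$-module of
polynomial tensor fields of type $U$, with the Lie derivative as action. Let
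$Z^k\subset T(\Lambda^k)$ be the submodule of closed $k$-forms. We use the
following theorem of Rudakov \cite{Rudakov}, in the form given in \cite{Shen,LLZ}.

\stm{Rudakov's theorem} \textit{Let $U$ be irreducible. If $U$ is not one of the
$\Lambda^k$, then $T(U)$ is irreducible. The only irreducible submodule of
$T(\Lambda^k)$ is $Z^k$.}
\medskip

Let $e^a$ be the basis of $\ft^*$ dual to $P_a$. The Spencer complex of an
$\fa$-module $M=\bigoplus M_k$ is
\begin{equation}
C^{j,m}(M)=\Lambda^j\otimes M_{m-j},\qquad
\delta(\alpha\otimes X)=e^a\wedge\alpha\otimes P_a\cdot X .
\end{equation}
The differential $\delta:C^{j,m}\to C^{j+1,m}$ commutes with $\gl$, and its
cohomology is denoted $H^{j,m}(M)$. For $M=T(U)$ this is a polynomial de Rham
complex, whose only cohomology is $U$, at $j=0$.

\section{Conform-Affine Lie Algebras}

By a \emph{CA algebra} we mean a Lie algebra $\fg$ that contains $\fa$ and $\fc$
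as subalgebras, with their Weyl subalgebras identified, and is generated by them.
Nothing is assumed about the commutators of the shears with the $K_b$.

\stm{Proposition 1} \textit{A CA algebra is the sum of its levels,
$\fg=\bigoplus_{k\geq-1}\fg_k$. Here $\fg_{-1}=\ft$, $\fg_0=\gl$, the space
$\fg_1$ is the $\gl$-module generated by the $K_b$, and
$\fg_{k+1}=[\fg_1,\fg_k]$ for $k\geq1$. There is a surjective homomorphism
$\pi:\fg\to W$ that is the identity on $\fa$ and $\fc$. Its kernel $N$ lies in
levels $k\geq1$.}

\pf Define the $\fg_k$ as in the statement. The set of $X$ with
$[\ft,X]\subset\gl$ is stable under $\gl$ and contains the $K_b$. Hence
$[\ft,\fg_1]\subset\fg_0$, and by induction $[\ft,\fg_k]\subset\fg_{k-1}$. The sum
of the $\fg_k$ contains the generators of $\fg$ and is stable under them, so it
equals $\fg$. The sum is direct because $D$ acts on $\fg_k$ as $k$.

Following the usual realization of transitive algebras \cite{GuSt}, assign to
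$X\in\fg_k$ the vector field
\begin{equation}
(\pi X)(x)=\frac{1}{(k+1)!}\left(\mathrm{ad}\,x^aP_a\right)^{k+1}X\in\ft .
\end{equation}
By Taylor's formula $\pi$ is the identity on $\fa$ and $\fc$, and it commutes with
$\mathrm{ad}\,P_a$. For $X\in\fg_k$ and $Y\in\fg_l$ with $k,l\geq0$, the Jacobi
identity and induction on $k+l$ show that $\pi[X,Y]-[\pi X,\pi Y]$ commutes with
$\ft$. A constant field of level $k+l\geq0$ vanishes, so $\pi$ is a homomorphism.

Surjectivity is Ogievetsky's theorem, whose proof is short. For $k\geq1$ the space
$W_k$ is the sum of two inequivalent irreducible $\gl$-modules, the polynomial
multiples of $D$ and the divergence-free fields. An element lying in neither
generates $W_k$. For $k=1$ such an element is $K_b$. For $k\geq2$ it is
\begin{equation}
\left[(x^1)^2\partial_2,\,(x^1)^{k-1}x^2\partial_1\right]
=(x^1)^{k+1}\partial_1-2(x^1)^kx^2\partial_2\in[W_1,W_{k-1}] .
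\end{equation}
\epf

In particular no CA algebra is finite dimensional. The commutation table of
\cite{AC} indeed violates the Jacobi identity. In the notation used there it gives
$[\mathbf S_{11},\mathbf P_1]=i\mathbf P_1$,
$[\mathbf S_{11},\mathbf\Delta_1]=i\mathbf\Delta_1$,
$[\mathbf P_1,\mathbf\Delta_1]=2i\mathbf D$ and $[\mathbf S_{11},\mathbf D]=0$, so
that the identity for $\mathbf S_{11},\mathbf P_1,\mathbf\Delta_1$ reads
$0=-4\mathbf D$. By Proposition 1, no change in the mixed commutators can repair
this.

We say that $\fg$ has \emph{finite type} if $\dim\fg_1<\infty$, and we assume this
from now on. Every level is then finite dimensional and carries an action of
$GL^+(n,\mathbb{R})$, so that the shears can be exponentiated in a coset element.

Observe that
\begin{equation}
N_1\ \text{contains no }\gl\text{-submodule isomorphic to }\Lambda^1 .
\label{novector}
\end{equation}
Indeed, an equivariant map $\fg_1\to\Lambda^1$ is determined by its values on the
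$K_b$, and Lorentz covariance fixes these up to one factor. The map
$X\mapsto d\,\mathrm{div}\,\pi X$ is therefore the only one up to scale, and it
vanishes on $N_1$. Complete reducibility gives (\ref{novector}).

The field content of the NLR will be governed by the Spencer cohomology of $\fg$.
Write the $\Lambda^m$-isotypic part of $H^{j,m}(\fg)$ as $E^j_m\otimes\Lambda^m$,
with $\gl$ acting trivially on $E^j_m$. The following is proved in the Appendix.

\stm{Proposition 2} \textit{(a) For $j\geq1$ one has
$H^{j,m}(\fg)=H^{j,m}(N)=E^j_m\otimes\Lambda^m$. This vanishes for $m>n$.}

\noindent\textit{(b) For $1\leq m<n$, exterior multiplication by
$\alpha\in\Lambda^1$ has the form
\begin{equation}
\alpha\wedge(v\otimes\theta)=w(v)\otimes\alpha\wedge\theta,\qquad
w:E^j_m\to E^{j+1}_{m+1}. \label{w}
\end{equation}
The linear map $w$ is surjective for $j=0$ and bijective for $j\geq1$.}

\noindent\textit{(c) $H^{1,m}(\fg)=0$ for $m\leq2$.}
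\medskip

We set $E_m:=E^1_m$.

\subsection{An Extension by Closed Two-Forms}

For $\xi\in W$ let $J_\xi$ be the matrix $\partial_b\xi^a$. The matrix-valued
one-form $dJ_\xi$ is the Lie derivative of the flat connection, so
$dJ_{[\xi,\eta]}=\mathcal L_\xi dJ_\eta-\mathcal L_\eta dJ_\xi$. Pairing this
one-cocycle with itself gives two $Z^2$-valued two-cocycles,
\begin{equation}
\tau_1(\xi,\eta)=\tr\,(dJ_\xi\wedge dJ_\eta),\qquad
\tau_2(\xi,\eta)=\tr dJ_\xi\wedge\tr dJ_\eta .
\end{equation}
They are the known higher-dimensional analogues of the Virasoro cocycle
\cite{RM,Larsson,Billig}. Both vanish when one argument is affine.

For $\xi=K_b$ put $\underline b=b_a\,dx^a$. Then
$(dJ_\xi)^a{}_c=2(\underline b\,\delta^a_c+b_c\,dx^a-b^a\,dx_c)$, and therefore
\begin{equation}
\tau_1(K_b,K_{b'})=4(n-2)\,\underline b\wedge\underline b',\qquad
\tau_2(K_b,K_{b'})=4n^2\,\underline b\wedge\underline b' . \label{KK}
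\end{equation}
Up to scale, exactly one combination vanishes on the conformal algebra, namely
\begin{equation}
\tau=\tau_1-\frac{n-2}{n^2}\,\tau_2 . \label{tau}
\end{equation}
Define $\widehat W=W\oplus Z^2$ with the bracket
\begin{equation}
[\xi+\theta,\xi'+\theta']=[\xi,\xi']+\mathcal L_\xi\theta'
-\mathcal L_{\xi'}\theta+\tau(\xi,\xi') .
\end{equation}
It contains $\fa$ and $\fc$ as subalgebras. The subalgebra they generate contains
$W_1$, maps onto $W$, and contains the nonzero element
\begin{equation}
\left[(x^1)^2\partial_1,\,(x^2)^2\partial_2\right]
=-\frac{4(n-2)}{n^2}\,dx^1\wedge dx^2 .
\end{equation}
Since $Z^2$ is irreducible, this subalgebra is all of $\widehat W$. Thus
$\widehat W$ is a CA algebra. It agrees with $W$ in levels $k\leq1$, but some shear
transforms of the $K_b$ that commute in $W$ now close on a two-form gauge
transformation.

\section{Nonlinear Realizations and the Inverse Higgs Constraints}

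We take the Lorentz group as the stability group and use the translational coset
parameters $x^a$ as coordinates on an open ball $\mathcal M$. The coset element is
\begin{equation}
c=e^{x^aP_a}\,r\,e^{\varphi_1}e^{\varphi_2}\cdots,\qquad
r:\mathcal M\to GL^+(n,\mathbb{R}),\quad\varphi_k:\mathcal M\to\fg_k .
\label{coset}
\end{equation}
As in \cite{Tresguerres,AC}, a gauge potential $\Omega$ defines the nonlinear
connection
\begin{equation}
\Gamma=c^{-1}(d+\Omega)c=e+\omega+A_1+A_2+\cdots . \label{Gamma}
\end{equation}
Its components have levels $-1,0,1,2,\dots$, and each involves only finitely many
factors of (\ref{coset}). The symmetry acts on $\Gamma$ only through local Lorentz
transformations, $\Gamma\to h\Gamma h^{-1}+h\,dh^{-1}$. The form $\omega$ consists
of a Lorentz connection and of the shear and dilation fields $\Upsilon$ and $\Phi$
of \cite{AC}. The special conformal field is a part of $A_1$. We require
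$e=e^aP_a$ to be a coframe, and use it to identify $\Lambda^j$ with the $j$-forms
at each point. The forms $A_k$ thereby become functions with values in
$C^{1,k+1}(\fg)$.

If $\Omega$ is unrestricted, one may take $\Gamma$ itself as the variable. All its
components except the Lorentz connection are then independent Lorentz tensors, and
any Lorentz invariant Lagrangian is allowed, whatever the brackets of $\fg$ may
be. The brackets constrain the fields through the flatness condition
\begin{equation}
\mathbb F:=d\Gamma+\tfrac12[\Gamma,\Gamma]=0, \label{flat}
\end{equation}
which holds for the Maurer--Cartan form $c^{-1}dc$. This is the setting of
\cite{BO,Kirsch,RW}, and it is the one we classify. It includes all curved
metrics, because for $\Omega=0$ the coframe is $e=r^{-1}dx$ with $r$ arbitrary.

We formulate the inverse Higgs constraints in the way that Cartan connections are
normalized \cite{Tanaka}. Choose $\gl$-invariant splittings
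\begin{equation}
C^{j,m}(\fg)=B^{j,m}\oplus H^{j,m}\oplus L^{j,m},\qquad
B=\mathrm{im}\,\delta,\quad B\oplus H=\ker\delta .
\end{equation}
Let $p$ be the projection on $H$. Let $\delta^{-1}$ be the inverse of
$\delta:L\to B$, extended by zero on $H\oplus L$. The constraints are
\begin{equation}
\Upsilon=\Phi=0,\qquad A_k\in H^{1,k+1}\oplus L^{1,k+1}\quad(k\geq1).
\label{IH}
\end{equation}
They are Lorentz covariant. A connection that satisfies (\ref{flat}) and
(\ref{IH}) will be called \emph{normal}.

To solve the constraints for $\Omega=0$, write $\varphi_k=\beta_k+\gamma_k$ with
$\beta_k\in H^{0,k}$ and $\gamma_k\in L^{0,k}$. Appending the factor
$e^{\varphi_k}$ to the preceding ones leaves the levels below $k-1$ unchanged. Its
effect on the next two levels is
\begin{equation}
\text{level }k-1:\ \ +\,\delta\gamma_k,\qquad\qquad
\text{level }k:\ \ +\,\nabla\varphi_k\quad(\text{for }k\geq2), \label{shift}
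\end{equation}
where $\nabla=d+[\omega,\cdot\,]$. The constraint at level $k-1$ therefore
determines $\gamma_k$ uniquely in terms of $r,\varphi_1,\dots,\varphi_{k-1}$. For
$k=1$ this uses $\ft^*\otimes\gl=\delta\fg_1\oplus(\ft^*\otimes\fh)$. That is the
fundamental lemma of Riemannian geometry, since $\delta\fg_1=\delta W_1$ consists
of the tensors $X^a_{bc}$ symmetric in $b,c$. The fields $r$ and $\beta_k$ remain
free. Thus (\ref{IH}) eliminates every Goldstone field that shifts $\Gamma$
algebraically.

By Proposition 2, the harmonic components
\begin{equation}
H_m:=p\,A_{m-1},\qquad 3\leq m\leq n,
\end{equation}
are ordinary $m$-forms with values in $E_m$, and $pA_k=0$ for all other $k$. We
can now state the structure theorem.

\stm{Theorem 1} \textit{Let $\fg$ be a CA algebra of finite type, with $n\geq4$.}

\noindent\textit{(i) A normal connection is determined by its coframe and the forms
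$H_3,\dots,H_n$. The form $\omega$ is the Levi-Civita connection. Each $A_k$ is a
universal polynomial in its curvature $R$, the $H_m$, and their covariant
derivatives.}

\noindent\textit{(ii) There are exterior polynomials $Q_m$ with constant
coefficients such that every normal connection satisfies
\begin{equation}
dH_m=Q_m\left(H_3,\dots,H_{m-1};\ \tr R^2,\tr R^4,\dots\right). \label{BI}
\end{equation}}

\noindent\textit{(iii) $\dim E_3\leq1$. If $E_3\neq0$, the form $H_3$ can be scaled
so that $dH_3=\tr R\wedge R$.}

\noindent\textit{(iv) Conversely, every positively oriented coframe on $\mathcal M$,
together with any solution of (\ref{BI}), comes from a normal connection of the
form $c^{-1}dc$.}

\section{The Induced Metric and the Cartan Structure Equations}

The coframe induces the metric $g=o_{ab}\,e^a\otimes e^b$. The bracket with $e$ is
the Spencer differential, so (\ref{flat}) splits by level into
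\begin{equation}
\nabla e=0,\qquad R+\delta A_1=0,\qquad Y_k+\delta A_{k+1}=0\quad(k\geq1),
\label{structure}
\end{equation}
where
\begin{equation}
R=d\omega+\tfrac12[\omega,\omega],\qquad
Y_k=\nabla A_k+\tfrac12\sum_{i=1}^{k-1}[A_i,A_{k-i}] .
\end{equation}
The first equation says that $\omega$ is torsion free. Since $\Upsilon=\Phi=0$, it
is the Levi-Civita connection of $g$. Applying $\delta^{-1}$ to the other
equations and using (\ref{IH}), we find
\begin{equation}
A_1=-\delta^{-1}R,\qquad A_{k+1}=H_{k+2}-\delta^{-1}Y_k, \label{rec}
\end{equation}
with $H_m=0$ for $m>n$. This recursion proves part (i) of Theorem 1.

Note that (\ref{rec}) involves only covariant derivatives and $\gl$-equivariant
maps. The polynomials it produces are therefore equivariant under all of $\gl$,
and they are defined for any torsion-free connection. The metric does not appear
in them.

\section{Bianchi Identities}

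\subsection{General Form}

Applying $p$ to the last equation in (\ref{structure}) gives $pY_{m-1}=0$. By
(\ref{rec}) we may write $Y_{m-1}=\nabla H_m+Y'$, where $Y'$ is an equivariant
polynomial in $R$, the $H_l$ with $l<m$, and their covariant derivatives. Because
the torsion vanishes, (\ref{w}) gives
\begin{equation}
p\,\nabla H_m=p\,(e^a\wedge\nabla_aH_m)=w(dH_m).
\end{equation}
For $m<n$ the map $w$ is invertible, and hence
\begin{equation}
dH_m=-w^{-1}p\,Y' . \label{dH}
\end{equation}
The right side is controlled by the following lemma, proved in the Appendix.

\stm{Lemma 1} \textit{Let $\Theta$ be a differential form whose components are a
$\gl$-equivariant polynomial in the curvature $R$ of a torsion-free connection,
some differential forms $H^I$, and their covariant derivatives. Then $\Theta$ is
an exterior polynomial with constant coefficients in the $H^I$, the $dH^I$ and the
$\tr R^j$.}
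\medskip

We apply the lemma to (\ref{dH}) and eliminate the $dH_l$ with $l<m$ by induction.
The traces $\tr R^j$ with $j$ odd vanish for a Levi-Civita connection. This gives
(\ref{BI}) for $m<n$. For $m=n$ both sides vanish, and part (ii) is proved.

\subsection{The Two-Form}

For an equivariant map $\sigma:\fg_2\to\Lambda^2$, put
$\sigma(\alpha\otimes X)=\alpha\wedge\sigma(X)$. Let $\mathcal S(\fg)$ be the
space of those $\sigma$ for which
\begin{equation}
\sigma(\delta Y)=e^a\wedge\sigma([P_a,Y])=0\qquad\text{for all }Y\in\fg_3 .
\label{closed}
\end{equation}
We prove part (iii) in three steps.

\medskip\noindent\textit{Step 1: $\dim E_3\leq\dim\mathcal S(\fg)$.}
By Proposition 2(b), $E_3\cong E^{n-2}_n$. A linear functional on $E^{n-2}_n$,
composed with $p$, gives an equivariant map
$\Lambda^{n-2}\otimes\fg_2\to\Lambda^n$ that vanishes on the image of $\delta$. The
pairing $\Lambda^{n-2}\times\Lambda^2\to\Lambda^n$ is perfect, so this map is
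$\alpha\otimes X\mapsto\alpha\wedge\sigma(X)$ for a unique equivariant $\sigma$.
Its vanishing on $\delta(\Lambda^{n-3}\otimes\fg_3)$ is equivalent to
(\ref{closed}). The assignment is linear and injective.

\medskip\noindent\textit{Step 2: $\dim\mathcal S(\fg)\leq1$.}
Take $\sigma\in\mathcal S(\fg)$ and define $\psi(X,X')=\sigma([X,X'])$ for
$X,X'\in\fg_1$. Since $\fg_2=[\fg_1,\fg_1]$, the form $\psi$ determines $\sigma$.

Let $u\in N_1$ and $\alpha=\alpha_ae^a$. By Proposition 2, $H^{1,2}(N)=0$, so there
is a $Y\in N_2$ with $[P_a,Y]=\alpha_au$. Apply (\ref{closed}) to $[X,Y]$ with
$X\in\fg_1$. The Jacobi identity and the equivariance of $\sigma$ give
\begin{equation}
0=e^a\wedge\big([P_a,X]\cdot\sigma(Y)\big)+\alpha\wedge\psi(X,u). \label{key}
\end{equation}
Now $[P_a,X]=\partial_a\pi X=X^c_{ab}\,x^b\partial_c$ with $X^c_{ab}$ symmetric in
$a,b$. This element acts on forms as $X^c_{ab}\,e^b\wedge\iota_c$, where $\iota_c$
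is contraction with $P_c$. The first term of (\ref{key}) therefore vanishes. As
$\alpha$ is arbitrary and $n\geq3$, we get $\psi(X,u)=0$.

Hence $\psi$ descends to an equivariant map $W_1\otimes W_1\to\Lambda^2$. Such a
map is a combination of contractions of two tensors $X^c_{ab}$ and $X'^c_{ab}$
that leave two antisymmetrized lower indices free. By the symmetry in $a,b$, one
free index lies on each tensor. The remaining indices are contracted either across
the two tensors or within each, which gives $\tau_1$ and $\tau_2$. Finally
$[K_b,K_{b'}]=0$ in $\fg$, so (\ref{KK}) forces
\begin{equation}
\sigma([X,X'])=\kappa\,\tau(\pi X,\pi X') \label{kappa}
\end{equation}
for a constant $\kappa$. This constant determines $\sigma$.

\medskip\noindent\textit{Step 3: the Bianchi identity.}
Suppose $\sigma\neq0$, so that $\kappa\neq0$, and consider the three-form
$\sigma(A_2)$ of a normal connection. By (\ref{rec}) it differs from $\sigma(H_3)$
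by an equivariant polynomial in $\nabla R$. Lemma 1 admits no three-form built from
curvature alone, so $\sigma(A_2)=\sigma(H_3)$.

Write $\pi A_1=e^a\otimes X_a$. From (\ref{structure}), (\ref{closed}) and
(\ref{kappa}),
\begin{equation}
d\sigma(A_2)=\sigma(\nabla A_2)=-\tfrac12\,\sigma([A_1,A_1])
=-\tfrac{\kappa}{2}\,e^a\wedge e^b\wedge\tau(X_a,X_b).
\end{equation}
The equation $R=-\delta A_1$ says that, up to an overall sign, the curvature matrix
is $dJ_{X_a}\wedge e^a$, with $dx^c$ replaced by $e^c$. Reordering the four
one-forms gives
\begin{equation}
\tr R\wedge R=-e^a\wedge e^b\wedge\tau_1(X_a,X_b),\qquad
\tr R\wedge\tr R=-e^a\wedge e^b\wedge\tau_2(X_a,X_b).
\end{equation}
Since $\tr R=0$ for the Levi-Civita connection, we arrive at
\begin{equation}
d\,\sigma(H_3)=\tfrac{\kappa}{2}\,\tr R\wedge R . \label{GSeq}
\end{equation}
Every metric occurs locally in a normal connection, because $r$ is free. Moreover
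$\tr R\wedge R$ does not vanish for all metrics; the product of the Kerr metric
with flat space is an example. So $\sigma(H_3)$ is not identically zero, and
$E_3\neq0$. With Steps 1 and 2 this shows that
\begin{equation}
\dim E_3=\dim\mathcal S(\fg)\leq1 . \label{ES}
\end{equation}
When $E_3\neq0$, the form $\sigma(H_3)$ is a nonzero multiple of $H_3$, and
(\ref{GSeq}) is the identity claimed in part (iii).

\subsection{Reconstruction of the Coset Fields}

It remains to prove part (iv). Choose $r$ so that $r^{-1}dx$ is the given coframe,
and set $\beta_1=0$. We choose the other $\beta_k$ by induction.

Let $3\leq m\leq n$, and suppose that $\beta_1,\dots,\beta_{m-2}$ reproduce the
given forms $H_l$ for $l<m$. Let $H_m^0$ be the form obtained with
$\beta_{m-1}=0$. By (\ref{shift}) it does not depend on the higher $\beta_k$. Both
$H_m^0$ and the given $H_m$ satisfy (\ref{BI}), with the same right side. Their
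difference is closed, so on the ball it equals $d\chi$ for an $E_m$-valued
$(m-1)$-form $\chi$.

By Proposition 2(b), the map $w:E^0_{m-1}\to E_m$ has a linear right inverse $s$.
Take $\beta_{m-1}=s(\chi)$. By (\ref{shift}) this leaves the levels below $m-1$
unchanged, and it changes $pA_{m-1}$ by
\begin{equation}
p\,\nabla\beta_{m-1}=w(d\beta_{m-1})=d\chi .
\end{equation}
The given $H_m$ is thus reproduced. Setting $\beta_k=0$ for $k\geq n$ completes the
proof of Theorem 1. In particular there are no identities besides (\ref{BI}), and
the metric is unconstrained.

\section{The Four-Dimensional Theories}

For $n=4$ the only field strengths are $H_3$ and $H_4$, and (\ref{BI}) places no
condition on the top form $H_4$. By Theorem 1 the NLR is completely described by
the two integers
\begin{equation}
\epsilon=\dim E_3,\qquad\ell=\dim E_4 .
\end{equation}

\stm{Theorem 2} \textit{Let $n=4$. The normal connections of a CA algebra of finite
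type are locally in one-to-one correspondence with the data consisting of a
coframe, $\ell$ arbitrary four-forms $F_1,\dots,F_\ell$ and, if $\epsilon=1$, a
three-form $H$ with
\begin{equation}
dH=\tr R\wedge R .
\end{equation}
The pairs $(\epsilon,\ell)$ that occur are exactly those with
$\epsilon\in\{0,1\}$ and $\ell\in\{0,1,2,\dots\}$. One has $\epsilon=1$ if and only
if there is a homomorphism $\fg\to\widehat W$ that is the identity on $\fa$ and
$\fc$.}
\medskip

The first assertion and the bound $\epsilon\leq1$ are contained in Theorem 1. The
two subsections below prove the rest.

\subsection{Realization of Every Pair}

For $i=1,\dots,\ell$ put $s=2i$. Let $U_i$ be the space of traceless tensors
$u_{a_0\dots a_s}^{b_1\dots b_s}$ that are symmetric in their upper and in their
lower indices. These are irreducible $\gl$-modules of level one. They are
inequivalent to each other and to the two constituents of $W_1$, which correspond
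to $s=0$ and $s=1$. We need two of their properties.

First, $U_i$ contains a Lorentz vector. Identify $U_i$ with the polynomials of
bidegree $(s+1,s)$ in a vector $y$ and a covector $q$, modulo the multiples of
$y^aq_a$. Then
\begin{equation}
u_i(b)=(b\cdot y)\,(y\cdot y)^i\,(q\cdot q)^i
\end{equation}
is Lorentz covariant in $b$. It is nonzero for $b\neq0$, since the irreducible
polynomial $y^aq_a$ divides none of its factors.

Second, $U_i$ carries the antisymmetric equivariant pairing
\begin{equation}
\langle u,u'\rangle=u_{a\,c_1\dots c_s}^{d_1\dots d_s}\,
{u'}_{b\,d_1\dots d_s}^{c_1\dots c_s}\;dx^a\wedge dx^b .
\end{equation}
The pairing is nonzero. For the traceless tensors
$u=(dx^1)^{s+1}\otimes(\partial_3)^s$ and $u'=dx^2(dx^3)^s\otimes(\partial_1)^s$
it is a nonzero multiple of $dx^1\wedge dx^2$.

Let $\mathfrak n_i=T(U_i)\oplus Z^3$ be the Lie algebra in which $Z^3$ is central
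and $[u,u']=d\langle u,u'\rangle$ for $u,u'\in T(U_i)$. The algebra $W$ acts on it
by derivations. Put $W^{(0)}=W$ and $W^{(1)}=\widehat W$, let $Z^2$ act trivially
on the $\mathfrak n_i$, and form the semidirect sum
\begin{equation}
\fg_{\epsilon,\ell}=W^{(\epsilon)}\ltimes
(\mathfrak n_1\oplus\dots\oplus\mathfrak n_\ell).
\end{equation}
We embed $\fa$ in $W^{(\epsilon)}$ as before, and take as special conformal
generators
\begin{equation}
\widetilde K_b=K_b+u_1(b)+\dots+u_\ell(b),
\end{equation}
where the $u_i(b)$ are constant tensor fields.

The $\widetilde K_b$ have level one and form a Lorentz vector, and
$[P_a,\widetilde K_b]=[P_a,K_b]$. So their brackets with the Weyl algebra are those
of $\fc$. By the Jacobi identity, $[\widetilde K_b,\widetilde K_{b'}]$ then
commutes with $\ft$. Its component in $W^{(\epsilon)}$ vanishes, and $Z^3$ has
nothing at level two. Its component in $T(U_i)$ is both linear in $x$ and
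translation invariant, hence zero. Thus $[\widetilde K_b,\widetilde K_{b'}]=0$, and
we have an embedding of $\fc$.

Level one of $\fg_{\epsilon,\ell}$ is a sum of inequivalent irreducible modules,
and $\widetilde K_b$ has a nonzero component in each. The subalgebra generated by
$\fa$ and $\fc$ therefore contains $W_1$ and all the $U_i$. It contains
$W^{(\epsilon)}$ by Section II. It contains each $T(U_i)$ and each copy of $Z^3$ by
Rudakov's theorem, since $[T(U_i),T(U_i)]\neq0$. So $\fg_{\epsilon,\ell}$ is a CA
algebra of finite type.

As an $\fa$-module, its ideal $N$ is the direct sum of $\epsilon$ copies of $Z^2$,
$\ell$ copies of $Z^3$, and the $T(U_i)$. By (\ref{HZ}) below,
$\dim E_3=\epsilon$ and $\dim E_4=\ell$.

\subsection{Criterion for the Two-Form}

The projection $\widehat\sigma$ of $\widehat W_2=W_2\oplus\Lambda^2$ on $\Lambda^2$
satisfies (\ref{closed}), because the forms in $Z^2$ are closed. A homomorphism
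$\fg\to\widehat W$ that is the identity on $\fa$ and $\fc$ is surjective. It pulls
$\widehat\sigma$ back to a nonzero element of $\mathcal S(\fg)$, so $\epsilon=1$ by
(\ref{ES}).

Conversely, let $0\neq\sigma\in\mathcal S(\fg)$. Let
$\fg'\subset\fg\oplus\widehat W$ be generated by the diagonal copies of $\fa$ and
$\fc$. It is a CA algebra of finite type that maps onto both summands. The two
resulting maps to $W$ agree on the generators. Hence the kernel of $\fg'\to\fg$ is
a submodule of $Z^2$, and it is either $0$ or $Z^2$.

The pullbacks of $\sigma$ and $\widehat\sigma$ are nonzero elements of
$\mathcal S(\fg')$, so they are proportional by (\ref{ES}). The first vanishes on
level two of the kernel, while the second is the identity on level two of $Z^2$.
The kernel is therefore zero, and $\fg\cong\fg'\to\widehat W$ is the required
homomorphism. This completes the proof of Theorem 2.

\section{Action Functional and Field Equations}

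By Theorem 2, the invariant Lagrangians built from a normal connection in four
dimensions are the generally covariant functions of the metric, $H$, the $F_i$ and
their derivatives. Locally the Bianchi identities are solved by
\begin{equation}
H=dB+\tr\left(\omega\wedge d\omega+\tfrac23\,\omega\wedge\omega\wedge\omega\right),
\qquad F_i=dC_i .
\end{equation}
For $\epsilon=1$, the action with standard kinetic terms is
\begin{equation}
I=\int\left\{\frac{1}{2l^2}(\mathcal R-2\lambda)\star1
-\frac{\mu}{2}\,H\wedge\star H-\frac12\sum_{i=1}^{\ell}F_i\wedge\star F_i\right\},
\label{action}
\end{equation}
where $\mathcal R$ is the scalar curvature, $\star$ is the Hodge dual and $\mu>0$.
For $\epsilon=0$ the second term is absent.

The rest of the analysis is standard. Variation of $C_i$ gives $d\star F_i=0$. The
three-forms carry no local degrees of freedom, and they shift the cosmological
constant by a constant of integration \cite{DvN}.

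To dualize the two-form \cite{CDKO}, treat $H$ as independent and add
$\int\vartheta\,(dH-\tr R\wedge R)$ to (\ref{action}). Variation of $H$ gives
$\mu\star H=d\vartheta$. After $H$ is eliminated, the metric and the multiplier
$\vartheta$ are governed by
\begin{equation}
I'=\int\left\{\frac{1}{2l^2}(\mathcal R-2\lambda)\star1
-\frac{1}{2\mu}\,d\vartheta\wedge\star d\vartheta
-\vartheta\,\tr R\wedge R\right\},
\end{equation}
apart from the three-form terms. The scalar field equation reads
\begin{equation}
d\star d\vartheta=\mu\,\tr R\wedge R .
\end{equation}
This is dynamical Chern--Simons gravity \cite{JP,AY}. The constant $\mu$ is free,
but the Pontryagin term is not an optional addition to the action. It comes from
the Bianchi identity, and so from the commutation relations of $\fg$.

\section{Conclusion}

The $24$-generator algebra of \cite{AC} was replaced by the class of all Lie
algebras generated by the affine and conformal algebras. Each of them is an
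extension of the algebra of polynomial vector fields. For those of finite type, the
NLR with the inverse Higgs constraints was shown to contain only a metric and
differential forms, with Bianchi identities polynomial in the forms and the
Pontryagin forms. There is no one-form potential. There is at most one two-form
potential, and it always has the Green--Schwarz coupling.

In four dimensions the theories are labelled by $\epsilon\in\{0,1\}$ and
$\ell\geq0$, and all labels occur. With standard kinetic terms, the local dynamics
is general relativity for $\epsilon=0$ and dynamical Chern--Simons gravity for
$\epsilon=1$. The conclusion of Borisov and Ogievetsky thus extends to abstract CA
algebras with exactly one exception, which occurs when the algebra maps onto
$\widehat W$.

The classification is local, and it concerns the theories rather than the algebras,
since different algebras can give the same theory. It does not cover algebras with
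$\dim\fg_1=\infty$, or models that drop (\ref{flat}) or (\ref{IH}) and keep
additional tensors as matter fields. For $n>4$, Theorem 1 holds as stated, but we
have not determined which systems of polynomials $Q_m$ are realized.

\section{Appendix}

\subsection{Spencer Cohomology of a Conform-Affine Algebra}

We prove Proposition 2. The module $W=T(\ft)$ has only the cohomology $\ft$, at
$j=0$ and $m=-1$, and this lifts to $\fg$. The long exact sequence of
$0\to N\to\fg\to W\to0$ shows that $\fg$ and $N$ have the same cohomology in all
other bidegrees. It suffices to treat $N$. Fix an integer $\nu\geq n$ and consider
only $m\leq\nu$.

\medskip\noindent\textit{A filtration of $N$.}
The $i$-th term of the lower central series of $N$ lies in levels $\geq i$, and the
successive quotients are $W$-modules. Let $M$ be a $W$-module with positive,
finite-dimensional levels, and suppose that $M_{\leq\nu}\neq0$. Choose an
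irreducible $\gl$-submodule $U$ of its lowest level. Since $\ft$ annihilates $U$,
the submodule $M'$ generated by $U$ has lowest level $U$. The sum $M''$ of all
submodules of $M'$ that vanish in this level is maximal, so $M'/M''$ is
irreducible. Both $M''$ and $M/M'$ have smaller dimension than $M$ in levels
$\leq\nu$.

By induction, $N$ has a finite filtration by ideals of $\fg$ in which each factor
is an irreducible $W$-module or lies in levels $>\nu$. Factors of the second kind
have no cohomology for $m\leq\nu$. An irreducible factor with lowest level $U$
embeds in $T(U)$ by Frobenius reciprocity, applied to the projection on $U$. By
Rudakov's theorem it is $T(U)$, or $Z^k$ with $k\geq1$. The case $Z^1$ is excluded
by (\ref{novector}).

\medskip\noindent\textit{The factors.}
For $T(U)$ the cohomology vanishes when $j\geq1$, so (a) and (b) hold trivially.
The exact sequences $0\to Z^k\to T(\Lambda^k)\to Z^{k+1}\to0$ give
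\begin{equation}
H^{j,m}(Z^k)=\Lambda^m\ \ \text{for }m=k+j,\qquad
H^{j,m}(Z^k)=0\ \ \text{otherwise}. \label{HZ}
\end{equation}
The map $\alpha\otimes\theta\mapsto\alpha\wedge\theta$ from
$C^{j,k+j}(Z^k)=\Lambda^j\otimes\Lambda^k$ to $\Lambda^{k+j}$ is surjective. It
annihilates coboundaries because the forms are closed. It therefore realizes the
isomorphism (\ref{HZ}), and $w$ is bijective for $Z^k$. Since $k\geq2$, every factor
also satisfies (c).

\medskip\noindent\textit{Extensions.}
Let $0\to M'\to M\to M''\to0$ be exact, with $M'$ and $M''$ satisfying (a), (b)
and (c). Properties (a) and (c) pass to $M$ by the long exact sequence and complete
reducibility. For $m<n$, taking isotypic parts gives a diagram with exact rows,
which commutes up to signs:
\begin{equation}
\begin{array}{ccccccccc}
E^{j-1}_m(M'')&\to&E^j_m(M')&\to&E^j_m(M)&\to&E^j_m(M'')&\to&E^{j+1}_m(M')\\[2pt]
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\[2pt]
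E^{j}_{m+1}(M'')&\to&E^{j+1}_{m+1}(M')&\to&E^{j+1}_{m+1}(M)&\to&
E^{j+1}_{m+1}(M'')&\to&E^{j+2}_{m+1}(M').
\end{array}
\end{equation}
The vertical maps are $w$. For $j\geq1$ the first is surjective, and the second,
fourth and fifth are bijective. The middle one is then bijective by the five lemma.
For $j=0$ the second and fourth are surjective and the fifth is injective, so the
middle one is surjective. Thus (b) passes to $M$ as well. Induction along the
filtration proves the proposition for $m\leq\nu$, and $\nu$ was arbitrary.

\subsection{Natural Differential Forms}

We prove Lemma 1 by the index-counting method used for Gilkey's theorem
\cite{ABP,KMS}. Choose coordinates in which the Christoffel symbols $\omega^a_{bc}$
vanish at a given point. There $\Theta$ is a polynomial in the quantities
$\partial_{d_1}\cdots\partial_{d_j}\omega^a_{bc}$, $j\geq1$, and in the partial
derivatives of the $H^I$. It is equivariant under linear changes of coordinates. By
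the first fundamental theorem of invariant theory, it is a combination of monomials
in which every upper index is contracted with a lower one and the remaining lower
indices are antisymmetrized.

Consider a nonzero monomial. Its number of contractions equals its number of
Christoffel factors. Each such factor is symmetric in $b,c$ and in
$d_1,\dots,d_j$, so at most two of its $j+2$ lower indices can be antisymmetrized.
At least $j$ of them must be contracted. It follows that every Christoffel factor
has $j=1$ and exactly one contracted lower index, which is $b$ or $c$. It also
follows that no index of an $H^I$ factor is contracted.

The Christoffel factors are then copies of the matrix $d\omega=R$, multiplied in
closed cycles, and they give traces $\tr R^j$. The other factors are totally
antisymmetrized, and they give $H^I$ or $dH^I$. This proves the lemma.

\bigskip
\noindent{\large Notation}
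\medskip

$\fa$, $\fc$, $\fh$, $\ft$ : Affine, conformal, Lorentz and translation algebras

$W$, $\widehat W$ : Polynomial vector fields, and their extension by the cocycle
$\tau$

$\fg$, $N$ : A CA algebra, and the kernel of $\pi:\fg\to W$

$T(U)$, $Z^k$ : Polynomial tensor fields of type $U$, and closed polynomial
$k$-forms

$\delta$, $H^{j,m}$ : Spencer differential and cohomology

$E_m$ : Space in which the $m$-form field strength $H_m$ takes its values

$\tr R^j$ : Trace of the $j$-th exterior power of the curvature matrix

\begin{thebibliography}{99}

\bibitem{Utiyama} R. Utiyama, {\it Phys. Rev.} \textbf{101} (1956) 1597.

\bibitem{Kibble} T.W.B. Kibble, {\it J. Math. Phys.} \textbf{2} (1961) 212.

\bibitem{MAG} F.W. Hehl, J.D. McCrea, E.W. Mielke and Y. Ne'eman,
{\it Phys. Rep.} \textbf{258} (1995) 1.

\bibitem{CWZ} S. Coleman, J. Wess and B. Zumino, {\it Phys. Rev.} \textbf{177}
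(1969) 2239.

\bibitem{ISS} C.J. Isham, A. Salam and J. Strathdee, {\it Ann. Phys.} \textbf{62}
(1971) 98.

\bibitem{Og} V.I. Ogievetsky, {\it Lett. Nuovo Cimento} \textbf{8} (1973) 988.

\bibitem{BO} A.B. Borisov and V.I. Ogievetsky, {\it Teor. Mat. Fiz.} \textbf{21}
(1974) 329.

\bibitem{LO} I. Ahlouche Lahlali and J.A. O'Connor, Coset symmetries and coadjoint
orbits, arXiv:2411.05918.

\bibitem{IO} E.A. Ivanov and V.I. Ogievetsky, {\it Teor. Mat. Fiz.} \textbf{25}
(1975) 164.

\bibitem{Pashnev} A. Pashnev, Nonlinear realizations of the (super)diffeomorphism
groups, geometrical objects and integral invariants in the superspace,
arXiv:hep-th/9704203.

\bibitem{Kirsch} I. Kirsch, A Higgs mechanism for gravity, {\it Phys. Rev.}
\textbf{D72} (2005) 024001.

\bibitem{RW} F. Riccioni and P. West, Local $E_{11}$, arXiv:0902.4678.

\bibitem{West} P. West, Hidden superconformal symmetry in M theory, {\it JHEP}
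\textbf{08} (2000) 007.

\bibitem{Tomboulis} E.T. Tomboulis, {\it Phys. Rev.} \textbf{D84} (2011) 084018.

\bibitem{VZ} T. Viacava and O. Zanusso, General relativity and its modifications as
effective field theories of $GL(4)$ breaking, arXiv:2610.13323.

\bibitem{AC} S.A. Ali and S. Capozziello, Nonlinear realization of the local
conform-affine symmetry group for gravity in the composite fiber bundle formalism,
arXiv:0705.4609.

\bibitem{Tresguerres} R. Tresguerres, {\it Phys. Rev.} \textbf{D66} (2002) 064025.

\bibitem{Anderson} E. Anderson, Geometry from brackets consistency,
arXiv:1811.00564.

\bibitem{GS} M.B. Green and J.H. Schwarz, {\it Phys. Lett.} \textbf{B149} (1984)
117.

\bibitem{Rudakov} A.N. Rudakov, Irreducible representations of infinite-dimensional
Lie algebras of Cartan type, {\it Math. USSR Izv.} \textbf{8} (1974) 836.

\bibitem{Shen} G. Shen, Graded modules of graded Lie algebras of Cartan type I,
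{\it Sci. Sinica} \textbf{A29} (1986) 570.

\bibitem{LLZ} G. Liu, R. Lu and K. Zhao, Irreducible Witt modules from Weyl modules
and $\mathfrak{gl}_n$-modules, arXiv:1612.00315.

\bibitem{GuSt} V. Guillemin and S. Sternberg, {\it Bull. Amer. Math. Soc.}
\textbf{70} (1964) 16.

\bibitem{RM} S. Eswara Rao and R.V. Moody, {\it Commun. Math. Phys.} \textbf{159}
(1994) 239.

\bibitem{Larsson} T.A. Larsson, Extensions of diffeomorphism and current algebras,
arXiv:math-ph/0002016.

\bibitem{Billig} Y. Billig, Abelian extensions of the group of diffeomorphisms of a
torus, arXiv:math/0302007.

\bibitem{Tanaka} N. Tanaka, {\it Hokkaido Math. J.} \textbf{8} (1979) 23.

\bibitem{DvN} M.J. Duff and P. van Nieuwenhuizen, {\it Phys. Lett.} \textbf{B94}
(1980) 179.

\bibitem{CDKO} B.A. Campbell, M.J. Duncan, N. Kaloper and K.A. Olive,
{\it Phys. Lett.} \textbf{B251} (1990) 34.

\bibitem{JP} R. Jackiw and S.-Y. Pi, {\it Phys. Rev.} \textbf{D68} (2003) 104012.

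\bibitem{AY} S. Alexander and N. Yunes, {\it Phys. Rep.} \textbf{480} (2009) 1.

\bibitem{ABP} M. Atiyah, R. Bott and V.K. Patodi, {\it Invent. Math.} \textbf{19}
(1973) 279.

\bibitem{KMS} I. Kol\'a\v{r}, P.W. Michor and J. Slov\'ak, Natural Operations in
Differential Geometry (Springer, Berlin, 1993).

\end{thebibliography}
\end{document}
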